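\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\ad}{\operatorname{ad}}

\title{Complete and Incomplete Invariants\\ in Lie--Poisson Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A list of Casimir invariants is complete if it determines the coadjoint orbit
on which a Lie--Poisson system moves. We decide whether such a list exists for
every extension of the two-dimensional vorticity bracket with at most five
fields, and for a class of extensions of arbitrary order. With at most five
fields there is exactly one exceptional bracket. For all the others, including
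compressible reduced MHD, we give an explicit list that is complete on an open
dense set of states. For the exceptional bracket there is an open set of states
whose orbits are not closed, and on which no countable list of Borel Casimirs
is complete. The obstruction is the unsolvability of a complex vector field of
Mizohata type. We also show that two generic advected fields determine the
entire Lagrangian configuration of the fluid.
\end{abstract}

This paper asks when Casimir invariants account for all the kinematic
constraints on a two-dimensional fluid or plasma. Thiffeault and
Morrison~\cite{TM98} examined the Casimirs of low-beta, high-beta, and
compressible reduced magnetohydrodynamics (MHD), and interpreted them in terms
of labels on the fluid elements. They later classified the bracket extensions
with up to five fields and computed their derivative-free
Casimirs~\cite{TM00}, and Yanovski~\cite{Yan} recast this theory in terms of
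commutative algebras. These works produce invariants, but do not decide whether
two states with the same invariants lie on the same orbit. For the ideal fluid,
which has one field, that question was settled by Izosimov, Khesin, and
Mousavi~\cite{IKM,IK}: the invariants must be taken separately on each family
of vorticity contours. We know of no corresponding result for extensions with
cocycles. The answer for them turns out to depend on the bracket.

In Section~\ref{sec:orbits} we define the extensions and state the results. In
Section~\ref{sec:labels} we label the fluid with two advected fields, which
settles high-beta reduced MHD. Complete lists of Casimirs are built in
Section~\ref{sec:contours} and illustrated with compressible reduced MHD.
Section~\ref{sec:cusps} treats the extensions for which no complete list
exists. In Section~\ref{sec:five} we sort all brackets with at most five fields
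into these two kinds.

\section{Lie--Poisson Brackets and Their Orbits}
\label{sec:orbits}

\subsection{Extensions and Advected Fields}

The fluid occupies a closed connected surface $M$ with area form $\sigma$, for
instance a sphere or a periodic box. The inner bracket is defined by
$[f,g]\,\sigma=df\wedge dg$. All fields are smooth, and spaces of fields carry
the $C^\infty$ topology.

An extension is specified by a finite-dimensional commutative associative
algebra $A$~\cite{TM00,Yan}. Throughout, $A$ is real and
\[
A=\R 1\oplus\mm,\qquad \mm\neq0\ \text{a nilpotent ideal}.
\]
This is the case in which one vorticity carries all the other fields, and it
covers the MHD models of Ref.~\cite{TM98}. A state is a map $\mu:M\to A^*$.
Each $a\in A$ gives a field $\mu_a=\langle\mu,a\rangle$, so there are $\dim A$
independent fields, and $\omega=\mu_1$ is the vorticity. The algebra acts on
$A^*$ by $\langle a\xi,b\rangle=\langle\xi,ab\rangle$, and we set
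$[fa,g\xi]=[f,g]\,a\xi$ for $\xi$ in $A$ or $A^*$. The bracket and the equation
of motion are
\begin{equation}
\{F,G\}=\int_M\Big\langle\mu,\Big[\frac{\delta F}{\delta\mu},
\frac{\delta G}{\delta\mu}\Big]\Big\rangle\,\sigma,
\qquad \dot\mu=\Big[\frac{\delta H}{\delta\mu},\mu\Big].
\label{eq:LP}
\end{equation}

For $X:M\to\mm$ the operator $\ad X=[X,\cdot\,]$ is nilpotent, and the
operators $\exp(\ad X)$ form a group $N$. Let $\mathcal G$ be the group of
transformations $\exp(\ad X)\circ\varphi^*$, where $\varphi$ is a
diffeomorphism preserving $\sigma$. On the sphere this is the group generated
by the flows~\eqref{eq:LP}. In higher genus it also contains the
non-Hamiltonian relabelings. An \emph{orbit} is an orbit of $\mathcal G$, and a
\emph{Casimir} is an invariant real function on an invariant set of states. A
family of Casimirs is \emph{complete} on a set if any two states of the set at
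which they all agree lie on one orbit.

Let $z_1,\dots,z_s$ be a basis of the socle $S=\{a\in\mm:a\mm=0\}$. The fields
$\psi_i=\mu_{z_i}$ are fixed by $N$, and we call them the \emph{advected
fields}. There is only one of them precisely when $A$ is a Frobenius algebra,
that is, when $A^*=A\lambda$ for some $\lambda\in A^*$.

\subsection{Cyclic Extensions}
\label{sec:cyclic}

For $a\in\mm$ let $t(a)$ denote multiplication by $a$ on $\mm$. We call the
extension \emph{cyclic} if there is a commutative unital algebra $B$ of linear
operators on $\mm$, containing every $t(a)$, such that $\mm^*=B\lambda$ for
some $\lambda\in\mm^*$. Here $B$ acts on $\mm^*$ by transposes. We fix such a
pair $B,\lambda$.

Since $B$ is commutative and acts faithfully, $b\mapsto b\lambda$ is bijective.
Commutativity also gives $t(ba)=b\,t(a)$, so $I=t(\mm)$ is a nilpotent ideal of
$B$. Writing $\mu|_\mm=u\lambda$ collects all fields except $\omega$ into one
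field $u:M\to B$, which has two properties.
\begin{itemize}
\item[(P1)] $N$ acts on $u$ by the operators $\exp(\ad Y)$, where $Y=t(X)$
ranges over all maps $M\to I$.
\item[(P2)] Giving $u$ modulo $I$ is the same as giving the advected fields.
\end{itemize}
The second holds because $I\lambda$ is the annihilator of $S$ in $\mm^*$.

The algebra $B$ is a product of local algebras $B_j$, with maximal ideals
$\nn_j$ and residue fields $\R$ or $\C$. Correspondingly $I=\prod I_j$ with
$I_j\subset\nn_j$, and $u=(u_j)$. The \emph{flux} of $B_j$ is $u_j$ modulo
$\nn_j$. It is a real or complex combination of the advected fields. A factor
is \emph{active} if $I_j\ne0$. The extension is \emph{real} if every active
factor has residue field $\R$, and \emph{complex} otherwise.

Three constructions give cyclic extensions.
\begin{itemize}
\item[(E1)] Every Frobenius extension is cyclic and real, with $B=\R+t(\mm)$,
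because $\mm^*$ is a quotient of $A^*$. Here it is convenient to include
$\omega$ in $u$. Thus when $s=1$ we shall instead take $(B,I)=(A,\mm)$ and
$\mu=u\lambda$, with $\lambda$ a generator of $A^*$. Both (P1) and (P2) remain
true.
\item[(E2)] If $\mm=\mm'\oplus\mm''$ with $\mm'\mm''=0$ and both summands are
cyclic, then so is $\mm$, with $B=B'\times B''$. In particular, appending
passive scalars only adds inactive factors.
\item[(E3)] Let $K$ be a commutative Frobenius algebra, not necessarily local,
and let $k\ge2$. Then $\mm=\varepsilon K[\varepsilon]/(\varepsilon^{k+1})$ is
free of rank one over the Frobenius algebra
$B=K[\varepsilon]/(\varepsilon^k)$, so it is cyclic. It is real exactly when
all residue fields of $K$ are $\R$.
\end{itemize}

A map from $M$ to a plane has a \emph{cusp} if it takes the form
$(x,y)\mapsto(x,y^3-3xy)$ in suitable smooth local coordinates on the source
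and the target. Cusps persist under small perturbations~\cite{Whitney}.

\begin{theorem}\label{th:real}
For a real cyclic extension of any order, the countable family of continuous
Casimirs listed in Section~\ref{sec:list} is complete on an invariant open
dense set of states.
\end{theorem}

\begin{theorem}\label{th:complex}
For a complex cyclic extension, let $W$ be the nonempty open set of states at
which the flux of some active complex factor has a cusp. The states in a dense
open subset of $W$ have orbits that are not closed. If $U\subset W$ is open and
nonempty and $Z$ is residual in $U$, then no countable family of Borel Casimirs
is complete on $Z$.
\end{theorem}

\begin{theorem}\label{th:five}
Every extension with at most five fields is cyclic. Up to isomorphism all are
real except one, the five-field extension with
$\mm=\varepsilon\,\C[\varepsilon]/(\varepsilon^3)$.
\end{theorem}

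Theorems~\ref{th:real} and~\ref{th:complex} show in particular that being real
or complex does not depend on the choice of $B$.

\section{Putting Labels on the Fluid}
\label{sec:labels}

In this section $A$ is any extension with $s\ge2$. Reference~\cite{TM98}
observes that the values of two advected fields do not label the fluid
globally, since their contours can meet several times, and it proposes a third
field. No further field is needed. Brackets of advected fields are again
advected (Ertel's theorem~\cite{Ertel}), and generically they supply the
missing labels. With $L=[\psi_1,\cdot\,]$, put
\[
\Phi=(\psi_1,\ \psi_2,\ L\psi_2,\ L^2\psi_2,\ L^3\psi_2):M\to\R^5 .
\]
We call the state \emph{labeled} if $\Phi$ is an embedding. The next lemma
adapts the embedding argument of Takens~\cite{Takens} to the flow of $L$. (See
Ref.~\cite{Mandorino} for related results on generic pairs of Hamiltonians.) A
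Morse function is \emph{simple} if its critical points have distinct values.

\begin{lemma}\label{lem:embed}
The labeled states form an invariant open dense set.
\end{lemma}

\begin{proof}
Invariance and openness are clear. For density, fix a simple Morse function
$\psi_1$ and vary $\psi_2$. At a regular point of $\psi_1$ the vector field $L$
is nonzero, so the values $L^k\psi_2$ there are independent linear functions of
the jet of $\psi_2$.

The pairs $q\ne q'$ with $\psi_1(q)=\psi_1(q')$ form a three-dimensional
manifold, since at least one point of each pair is regular. The equations
$L^k\psi_2(q)=L^k\psi_2(q')$ for $0\le k\le3$ are four independent conditions.
By the multijet transversality theorem~\cite{GG} they have no solution for a
residual set of $\psi_2$, and then $\Phi$ is injective.

At a regular point $\ker d\psi_1$ is spanned by $L$. So $\Phi$ fails to be an
immersion there only if $L\psi_2,\dots,L^4\psi_2$ all vanish. These are four
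conditions on a surface, and are again avoided generically. At each of the
finitely many critical points, $d(L\psi_2)=d\psi_2\circ\Lambda$, where
$\Lambda$ is the linearization of $L$. This matrix is traceless and invertible,
hence not scalar. Thus $d\psi_2$ and $d(L\psi_2)$ are independent provided
$d\psi_2$ avoids at most two lines. An injective immersion of the compact
surface $M$ is an embedding.
\end{proof}

Let $\Xi=(\Phi,\psi_3,\dots,\psi_s)$. Its moments
\begin{equation}
m_\kappa=\int_M\Xi^\kappa\,\sigma,\qquad \kappa\ \text{a multi-index},
\label{eq:moments}
\end{equation}
are Casimirs, and so is $\int_M\omega\,\sigma$.

\begin{lemma}\label{lem:labels}
Let $\mu$ be labeled.
\begin{itemize}
\item[(a)] A diffeomorphism preserving $\sigma$, $\psi_1$, and $\psi_2$ is the
identity.
\item[(b)] If $\mu'$ is labeled and has the same moments~\eqref{eq:moments},
then there is a $\varphi$ preserving $\sigma$ with $\psi_i'=\psi_i\circ\varphi$
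for all $i$.
\item[(c)] For any $f$ of zero mean, some element of $N$ adds $f$ to $\omega$
and leaves the other fields of $\mu$ unchanged.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Such a diffeomorphism preserves $\Phi$, which is injective.

(b) A compactly supported measure is determined by its moments, so $\Xi$ and
$\Xi'$ push the area forward to the same measure. Its support is the image of
both embeddings. Hence $\varphi=\Xi^{-1}\circ\Xi'$ is a diffeomorphism with
$\varphi^*\sigma=\pm\sigma$. The first three components of
$\Xi'=\Xi\circ\varphi$ give
\[
[\psi_1\circ\varphi,\psi_2\circ\varphi]=[\psi_1,\psi_2]\circ\varphi .
\]
The bracket $[\psi_1,\psi_2]$ is not identically zero, because $M$ does not
embed in a plane. So the sign is positive.

(c) Write $f\sigma=d\theta$. Since $\Phi$ is an immersion,
$\theta=\sum_i h_i\,d\Phi_i$, and so $f=\sum_i[h_i,\Phi_i]$. Repeated use of
the Jacobi identity $[h,[g,g']]=[[h,g],g']-[[h,g'],g]$ brings this to the form
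$f=[f_1,\psi_1]+[f_2,\psi_2]$. Now apply $\exp(\ad X)$ with $X=f_1z_1+f_2z_2$,
and use $z_i\mm=0$.
\end{proof}

The flow of a labeled fluid from time $0$ to time $\tau$ is therefore
$\Phi_\tau^{-1}\circ\Phi_0$, so all the Lagrangian information has been
recovered. For high-beta reduced MHD the fields are $\omega$, the magnetic
flux, and the pressure, with $\mm^2=0$. By (b) and (c), the
moments~\eqref{eq:moments} and the total vorticity are complete on the labeled
states of this model.

\section{Real Extensions and Flux Contours}
\label{sec:contours}

Let $\psi$ be a simple Morse function. Its \emph{contours}, the connected
components of its level sets, are the points of a finite graph, the Reeb graph.
Each open edge $e$ corresponds to an annulus $M_e$ on which $\psi$ ranges over
an interval $(c_e^-,c_e^+)$. The vertices correspond to extrema and to figure
eights. We shall use the following result~\cite{IKM}: two simple Morse
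functions are related by a diffeomorphism preserving $\sigma$ if and only if
their Reeb graphs are isomorphic by a map that preserves the function and the
measure induced by area.

\subsection{Integration Along Contours}

The following solvability criterion is classical in substance. We derive the
global form that we need from the local one.

\begin{lemma}\label{lem:cohom}
Suppose that $\int_{M_e}g(\psi)\,w\,\sigma=0$ for every edge $e$ and every
$g\in C_c^\infty(c_e^-,c_e^+)$. Then $w=[h,\psi]$ for some $h\in C^\infty(M)$.
\end{lemma}

\begin{proof}
By the coarea formula, the hypothesis says that the period
$\oint w\sigma/d\psi$ vanishes on every regular contour. Subtracting a bracket
$[h,\psi]$ does not change the periods.

Near a critical point, subtract the critical value and choose coordinates with
$\psi=\pm(x^2+y^2)$ or $\psi=xy$. Every smooth two-form can then be written
locally as $k(\psi)\,dx\wedge dy+dh\wedge d\psi$ with $k$ and $h$
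smooth~\cite{CV,MV}. After cutting off $h$ and subtracting, we may assume that
$w\sigma=k(\psi)\,dx\wedge dy$ near the point.

At an extremum the period at level $c$ is $\pm\pi k(c)$, so $k(\psi)=0$. At a
saddle, consider the contours that tend to a single loop of the figure eight.
Each crosses a small square $|x|,|y|\le\delta$ once, and this contributes
$\pm k(c)\log(\delta^2/|c|)$ to the period. The rest of the period is smooth up
to $c=0$. Hence $k(c)\log|c|$ is smooth up to $c=0$, which forces $k$ to be
flat at $0$. Then $h=k(xy)\log|x|$ is smooth, and
$dh\wedge d\psi=k(\psi)\,dx\wedge dy$. Subtracting once more, we may assume that
$w$ vanishes near all critical points.

Smooth functions that are constant on contours commute with $\psi$, and they
admit partitions of unity subordinate to any open cover of the Reeb graph. So
it suffices to solve $[h,\psi]=w$ near each contour. Near an extremum take
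$h=0$. Near a regular contour integrate $w$ along the flow of $\psi$ from a
transversal. The result is single-valued because the periods vanish.

A neighborhood of a figure eight consists of a square, on which $w=0$, and a
strip along each loop. Let $J_1(c)$ and $J_2(c)$ be the integrals of $w$ along
the flow through the two strips at level $c$. On one side of $c=0$ there are
two contours, and $J_1=J_2=0$. On the other side there is one, and $J_1+J_2=0$.
In particular $J_1$ is flat at $0$. Put $h=J_1(\psi)$ on the quadrant of the
square through which the single contour passes from the first strip to the
second, and $h=0$ on the other three quadrants. This function is smooth.
Integration along the strips extends it consistently to the whole neighborhood.
\end{proof}

\subsection{Contour Casimirs}

Consider an active factor with residue field $\R$, and drop its index $j$.
Write $u=\psi+\nu$, where $\psi$ is the flux and $\nu$ has values in $\nn$.
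Suppose that $\psi$ is a simple Morse function. For
$g\in C_c^\infty(c_e^-,c_e^+)$ define the $\nn$-valued functional
\begin{equation}
C_{e,g}[u]=\int_{M_e}\ \sum_{k\ge1}\frac{g^{(k-1)}(\psi)}{k!}\,\nu^k\ \sigma .
\label{eq:contour}
\end{equation}
The sum is finite because $\nu$ is nilpotent. Taylor expansion in nilpotents is
a standard source of invariants~\cite{RT}. For Frobenius extensions the
analogous integrals over all of $M$ are the Casimirs of
Refs.~\cite{TM00,Yan}. The restriction to an edge follows Ref.~\cite{IK}.

These functionals are invariant. If $f'=g$, the integrand is $f(u)-f(\psi)$,
where functions of $u$ are defined by their Taylor series about $\psi$. Under
$\dot u=[Y,u]$ with $Y:M\to I$, the flux is fixed and the integrand changes at
the rate
\[
g(u)\,[Y,u]=[\,g(u)Y,\,u\,].
\]
This integrates to zero, since $g(u)Y$ has compact support in $M_e$. Invariance
under relabeling is clear, the edge being carried along.

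\begin{lemma}\label{lem:N}
Suppose that $u'\equiv u$ modulo $I$, and that $C_{e,g}[u']=C_{e,g}[u]$ for all
$e$ and $g$. Then $u'$ is obtained from $u$ by finitely many operators
$\exp(\ad Y)$ with $Y:M\to I$.
\end{lemma}

\begin{proof}
Put $I^{(l)}=\nn^lI$, and suppose that $w=u'-u$ has values in $I^{(l)}$. For
$k\ge2$ the difference $(\nu+w)^k-\nu^k$ has values in $I^{(l+1)}$. Therefore
\[
0=C_{e,g}[u']-C_{e,g}[u]\equiv\int_{M_e}g(\psi)\,w\,\sigma
\pmod{I^{(l+1)}} .
\]
Apply Lemma~\ref{lem:cohom} to the components of $w$ in $I^{(l)}/I^{(l+1)}$. It
gives $Y:M\to I^{(l)}$ with $w\equiv[Y,\psi]$, and so
\[
\exp(\ad Y)\,u\equiv u+[Y,\psi]\equiv u'\pmod{I^{(l+1)}} .
\]
Replace $u$ by $\exp(\ad Y)u$, which has the same invariants, and repeat. The
process starts at $l=0$ and ends because $I^{(l)}=0$ for large $l$.
\end{proof}

\subsection{The Complete List}
\label{sec:list}

Call a real function \emph{generic} if it is a simple Morse function whose
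annuli $M_e$ have distinct areas. This condition is open. It is also dense. A
small change of $\sigma$ with the same total area makes the areas distinct, and
by Moser's theorem~\cite{Moser} that change can be transferred to the function
by a diffeomorphism close to the identity. We number the edges by increasing
area. This numbering is invariant and locally constant.

For a real cyclic extension, let $O$ be the set of states whose active fluxes
are all generic, and which are also labeled if $s\ge2$. Each flux is a
surjective linear function of the state, so $O$ is open and dense by
Lemma~\ref{lem:embed}. It is also invariant. Fix a countable $C^\infty$-dense
subset of $C_c^\infty(0,1)$, and transfer it to each interval $(c_e^-,c_e^+)$
by the increasing affine map. The list is as follows.
\begin{enumerate}
\item For each active factor, the components of $C_{e,g}$, for every edge $e$
and every $g$ in the countable set.
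\item If $s=1$, the numbers $c_e^\pm$ and $\int_{M_e}\psi^k\sigma$, for every
edge $e$ and every $k\ge0$.
\item If $s\ge2$, the moments~\eqref{eq:moments} and $\int_M\omega\,\sigma$.
\end{enumerate}
An entry is set to zero when its edge number exceeds the number of edges. All
entries are continuous Casimirs on $O$.

\begin{proof}[Proof of Theorem~\ref{th:real}]
Let two states in $O$ have the same list. If $s=1$, the numbers $c_e^\pm$
determine the Reeb graph of the flux, because the critical values are distinct.
The moments determine the measure on each edge. By the theorem of
Ref.~\cite{IKM} quoted above, a relabeling makes the two fluxes equal. If
$s\ge2$, Lemma~\ref{lem:labels}(b) gives a relabeling that makes the advected
fields equal. In both cases we may assume that $u'\equiv u$ modulo $I$, by
(P2).

The components of $u$ and $u'$ in the inactive factors now agree. In each
active factor, item 1 and density give equality of~\eqref{eq:contour} for every
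$g$. Lemma~\ref{lem:N} and (P1) then provide an element of $N$ taking $u$ to
$u'$. If $s=1$ this finishes the proof, since $u$ is the whole state. If
$s\ge2$, the two vorticities may still differ by a function of zero mean, and
Lemma~\ref{lem:labels}(c) removes the difference.
\end{proof}

\subsection{Compressible Reduced MHD}

The fields of this model are $\omega$, the parallel velocity $v$, the pressure
$p$, and the magnetic flux $\psi$. Its bracket~\cite{TM98} corresponds to the
algebra with basis $1,a_v,a_p,a_\psi$, in which the only nonzero product of
basis elements of $\mm$ is $a_va_p=-\beta a_\psi$, with $\beta\neq0$. This is a
Frobenius algebra. Taking $\lambda$ to be the coefficient of $a_\psi$, we find
\[
u=\psi-\frac{p\,a_v+v\,a_p}{\beta}+\omega\,a_\psi,
\qquad \frac{\nu^2}{2}=-\frac{vp}{\beta}\,a_\psi .
\]
Up to constant factors, the components of~\eqref{eq:contour} are
\[
\int_{M_e}p\,g(\psi)\,\sigma,\qquad
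\int_{M_e}v\,g(\psi)\,\sigma,\qquad
\int_{M_e}\Big(\omega\,g(\psi)-\frac{vp}{\beta}\,g'(\psi)\Big)\sigma .
\]
For generic $\psi$, these and the measured Reeb graph of $\psi$ determine the
orbit. (The relative sign in the last integral is opposite to the one printed
in Ref.~\cite{TM98}. As a check, $X=ha_v$ gives $\dot\omega=[h,v]$ and
$\dot p=-\beta[h,\psi]$, and the integrals of $\omega g$ and $vpg'/\beta$ both
change at the rate $-\int vg'[h,\psi]\,\sigma$.)

Integrals over all of $M$ do not suffice when two edges share a range of
$\psi$. With $v=0$, one can add pressure on one annulus and remove it at the
same flux values on the other. This changes the orbit, but none of the four
families of Casimirs in Ref.~\cite{TM98}.

\section{Beyond Contours: Cusps}
\label{sec:cusps}

We now take an active factor with residue field $\C$, and again drop its index.
By Hensel's lemma this factor $B$ is an algebra over $\C$. Write $u=\Psi+\nu$,
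with $\Psi:M\to\C$ the flux and $\nu:M\to\nn$. Note that $s\ge2$, by (P2).
Choose $z\ne0$ in the last nonzero ideal $\nn^lI$, so that $z\in I$ and
$\nn z=0$. Define two linear spaces of complex functions,
\[
R=\{[h,\Psi]:h\in C^\infty(M,\C)\},\qquad
R'=\{w: wz=[Y,u]\ \text{for some } Y:M\to I\}.
\]
Since $[hz,u]=[h,\Psi]z$, we have $R\subset R'$. Let $\overline R$ be the
closure of $R$.

\subsection{An Unsolvable Equation}

Where $\Psi$ is a local diffeomorphism, $[\,\cdot\,,\Psi]$ is a multiple of a
Cauchy--Riemann operator. Along a fold of $\Psi$ it degenerates like Mizohata's
operator~\cite{Mizohata}. The comparison of two sheets in the next proof comes
from the examples of Grushin and Nirenberg~\cite{Grushin,Nirenberg}. We combine
it with Runge approximation along a second fold.

\begin{lemma}\label{lem:cusp}
If $\Psi$ has a cusp, then $\overline R\not\subset R'$.
\end{lemma}

\begin{proof}
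Choose smooth coordinates in which $\Psi(x,y)=(\xi,\eta)=(x,y^3-3xy)$. We write
$\zeta$ for the complex coordinate of the target, which need not be
$\xi+i\eta$. For small $\delta$, the wedge
\[
\Sigma=\{0<\xi<\delta,\ |\eta|<2\xi^{3/2}\}
\]
is covered diffeomorphically by each of three sheets in the strip $0<x<\delta$:
\[
\Sigma_1:\ -2\sqrt x<y<-\sqrt x,\qquad
\Sigma_2:\ |y|<\sqrt x,\qquad
\Sigma_3:\ \sqrt x<y<2\sqrt x .
\]
The sheets $\Sigma_1,\Sigma_2$ meet along a fold over the upper side of the
wedge, and $\Sigma_2,\Sigma_3$ meet along a fold over the lower side. Let
$\Omega_{12}$ and $\Omega_{23}$ be the open sets formed by these pairs of
sheets and their common folds.

Take small concentric open discs $\Delta'\Subset\Delta$ centered at a point of
the lower side. Choose $\Delta$ so small that the part of $\Omega_{23}$ over
$\overline\Delta$ is compact. Let $D\subset\Sigma\cap\Delta'$ be a closed disc,
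and let $\alpha$ be a smooth two-form supported in $D$ with $\int\alpha=1$.
Define $w$ by $w\sigma=\Psi^*\alpha$ on $\Omega_{23}$, and $w=0$ elsewhere.

We first show that $w\in\overline R$. The Cauchy transform gives a smooth
function $T$ on $\C$ with $dT\wedge d\zeta=\alpha$, and $T$ is holomorphic off
$D$. The closure $Q$ of $(\Sigma\cap\Delta)\setminus\Delta'$ is a half-annulus
disjoint from $D$. It lies in the interior of a closed topological disc that is
also disjoint from $D$. By Runge's theorem there are polynomials $P_l(\zeta)$
that converge to $T$ on $Q$ with all derivatives. Choose
$\rho\in C_c^\infty(\Delta)$ equal to $1$ on $\Delta'$. Put
$h_l=(\rho\,(T-P_l))\circ\Psi$ on $\Omega_{23}$, and $h_l=0$ elsewhere. Then
$h_l$ is smooth on $M$, and on $\Omega_{23}$
\[
dh_l\wedge d\Psi=\Psi^*\alpha+\Psi^*\big((T-P_l)\,d\rho\wedge d\zeta\big).
\]
The last term is supported over $Q$, because $\Psi(\Omega_{23})$ lies in
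$\overline\Sigma$. It therefore tends to zero in $C^\infty$, and
$[h_l,\Psi]\to w$.

Now suppose that $dY\wedge du=zw\sigma$ for some $Y:M\to B$. Let $\gamma$ be a
circle that bounds a disc in $\Sigma$ containing $D$ in its interior, and let
$\gamma_i$ be its lift to $\Sigma_i$. Stokes' theorem gives
\begin{equation}
\oint_{\gamma_1}Y\,du=0,\qquad \oint_{\gamma_2}Y\,du=z .
\label{eq:periods}
\end{equation}
On $\Omega=\Omega_{12}\setminus\Psi^{-1}(D)$ we have $dY\wedge du=0$. Moreover
$\partial_x\Psi\ne0$ there, even on the fold, so $\partial_xu$ is invertible in
$B$. It follows that $dY=Y^{(1)}du$ with $Y^{(1)}=\partial_xY/\partial_xu$.
Applying $d$ gives $dY^{(1)}\wedge du=0$. By iteration we obtain smooth
functions $Y^{(0)}=Y,Y^{(1)},Y^{(2)},\dots$ on $\Omega$ with
$dY^{(k)}=Y^{(k+1)}du$. Form the finite sums
\[
F=\sum_{k\ge0}\frac{(-\nu)^k}{k!}\,Y^{(k)},\qquad
F'=\sum_{k\ge0}\frac{(-\nu)^k}{k!}\,Y^{(k+1)},\qquad
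\Theta=-\sum_{k\ge1}\frac{(-\nu)^k}{k!}\,Y^{(k-1)} .
\]
Differentiating, and using $du-d\nu=d\Psi$, we get
\begin{equation}
dF=F'\,d\Psi,\qquad
d\Theta=F\,d\nu-(F-Y)\,du=Y\,du-F\,d\Psi .
\label{eq:F}
\end{equation}
By the first equation, $F=F_i\circ\Psi$ on the sheet $\Sigma_i\cap\Omega$ for
$i=1,2$, where $F_i$ is a holomorphic $B$-valued function on
$\Sigma\setminus D$. Since $F$ is continuous across the fold, $F_1-F_2$ tends
to zero along the upper side of the wedge. By Morera's theorem its extension by
zero across that side is holomorphic. Hence $F_1=F_2$ on the connected set
$\Sigma\setminus D$.

The second equation in~\eqref{eq:F} now shows that both integrals
in~\eqref{eq:periods} equal $\oint_\gamma F_1\,d\zeta$. This contradicts
$z\ne0$, so $w\notin R'$.
\end{proof}

\subsection{The Failure of Completeness}

For a complex function $w$, let $\mu^w$ be the state obtained from $\mu$ by
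replacing $u$ with $u+wz$ in our factor. The vorticity and the other factors
are left alone. This change does not affect the advected fields.

\begin{lemma}\label{lem:cosets}
Let $\mu$ be labeled. If $w'-w\in R$, then $\mu^w$ and $\mu^{w'}$ lie on one
orbit. If they lie on one orbit, then $w'-w\in R'$.
\end{lemma}

\begin{proof}
The operator $\exp(\ad(hz))$ adds $[h,\Psi]z$ to $u+wz$ and fixes the other
factors. An element of $N$ that induces it changes $\omega$ by a function of
zero mean, which Lemma~\ref{lem:labels}(c) removes. This proves the first
claim.

Conversely, an element of $\mathcal G$ taking $\mu^w$ to $\mu^{w'}$ lies in
$N$, by Lemma~\ref{lem:labels}(a). So $u+w'z=\exp(\ad Y)(u+wz)$ for some
$Y:M\to I$. Since $Iz=0$, this reads
\[
(w'-w)z=E\,[Y,u],\qquad E=\sum_{k\ge0}\frac{(\ad Y)^k}{(k+1)!} .
\]
The inverse of $E$ is a polynomial in $\ad Y$ with constant term $1$, so it
fixes $(w'-w)z$. Thus $[Y,u]=(w'-w)z$.
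\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:complex}]
Let $\mu\in W$ be labeled, and use a factor whose flux has a cusp. By
Lemma~\ref{lem:cusp} there is a $w\in\overline R\setminus R'$. By
Lemma~\ref{lem:cosets}, $\mu^w$ lies in the closure of the orbit of $\mu$ but
not on that orbit. With Lemma~\ref{lem:embed}, this proves the first assertion.

For the second, shrink $U$ so that all its states are labeled and have a cusp
in the flux of one fixed factor. Let $\mathcal N$ be a meager $F_\sigma$ set
containing $U\setminus Z$. We claim that there is a $\mu\in U$ for which
$\{w\in\overline R:\mu^w\in\mathcal N\}$ is meager in $\overline R$. The state
space is the product of $C^\infty(M,\C)z$ and a complement. So the
Kuratowski--Ulam theorem~\cite{Kechris} gives a $\mu\in U$ for which
$\{w:\mu^w\in\mathcal N\}$ is meager in $C^\infty(M,\C)$. Apply the same
theorem to the set of pairs $(w_0,w)\in C^\infty(M,\C)\times\overline R$ with
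$\mu^{w_0+w}\in\mathcal N$. Its slices at fixed $w$ are meager, so there are
arbitrarily small $w_0$ whose slices are meager in $\overline R$. Replacing
$\mu$ by such a $\mu^{w_0}$ proves the claim.

Now let $C_1,C_2,\dots$ be Borel Casimirs, extended by zero outside their
domains. By Lemma~\ref{lem:cosets}, each function $w\mapsto C_k(\mu^w)$ on the
separable Fr\'echet space $\overline R$ is invariant under translation by the
dense subspace $R$. By the topological zero--one law~\cite{Kechris} it is
constant on a residual set. Together with the claim, this gives a nonmeager set
$V\subset\overline R$ such that $\mu^w\in Z$ for $w\in V$, and every
$C_k(\mu^w)$ is constant on $V$.

The space $R'\cap\overline R$ is a continuous linear image of the Fr\'echet
space $\{(Y,w):[Y,u]=wz,\ w\in\overline R\}$. It is a proper subspace of
$\overline R$ by Lemma~\ref{lem:cusp}, so it is meager by the open mapping
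theorem. Hence $V$ meets uncountably many of its cosets. By
Lemma~\ref{lem:cosets}, $Z$ contains states on uncountably many different
orbits at which all the $C_k$ agree.
\end{proof}

Continuous Casimirs are constant on the whole family $\mu^w$,
$w\in\overline R$, so even uncountably many of them cannot be complete on $U$.
The states involved are smooth, and their degeneracy cannot be perturbed away.
Any state can be moved into $W$ by a uniformly small change that inserts a cusp
in a small disc.

\section{Brackets with at Most Five Fields}
\label{sec:five}

\begin{proof}[Proof of Theorem~\ref{th:five}]
Let $\dim\mm\le4$. Choose a complement $\mm''$ of $S\cap\mm^2$ in $S$, and a
complement $\mm'$ of $\mm''$ in $\mm$ that contains $\mm^2$. Then $\mm'$ is an
ideal, and its socle $S'=S\cap\mm^2$ lies in $(\mm')^2=\mm^2$. The summand
$\mm''$ consists of passive scalars. If $\dim S'\le1$, then either $\mm'=0$ or
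$\R\oplus\mm'$ is Frobenius. The extension is then cyclic and real, by (E1) and
(E2).

Suppose that $\dim S'\ge2$. Then $\dim(\mm')^2\ge2$. Also
$\dim\mm'/(\mm')^2\ge2$, because a nilpotent algebra with one generator has a
one-dimensional socle. Both dimensions must equal two, so $\mm=\mm'$ and
$\mm^2=S$. The algebra is therefore determined by the surjection
$\operatorname{Sym}^2(\mm/\mm^2)\to S$, whose kernel is spanned by one nonzero
binary quadratic form. Up to a real change of basis and a scalar, this form is
\[
a_1a_2,\qquad a_2^2,\qquad\text{or}\qquad a_1^2+a_2^2 .
\]
These give $\mm=\varepsilon K[\varepsilon]/(\varepsilon^3)$ with
$K=\R\times\R$, $\R[\theta]/(\theta^2)$, and $\C$, respectively. Indeed, one
takes $(a_1,a_2)$ to be $\varepsilon$ times the two idempotents, or
$(\varepsilon,\varepsilon\theta)$, or $(\varepsilon,i\varepsilon)$. By (E3) all
three are cyclic, and only the last is complex.
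\end{proof}

The exceptional bracket is simple to write down. Its fields are
$\omega,v_1,v_2,\psi_1,\psi_2$. With subscripts on $F$ and $G$ denoting
functional derivatives, put
\begin{align*}
\{F,G\}_\pm=\int_M\Big(&\,\omega\,[F_\omega,G_\omega]
+\sum_{f=v_1,v_2,\psi_1,\psi_2}f\,\big([F_\omega,G_f]+[F_f,G_\omega]\big)\\
&+\psi_1\big([F_{v_1},G_{v_1}]\pm[F_{v_2},G_{v_2}]\big)
+\psi_2\big([F_{v_1},G_{v_2}]+[F_{v_2},G_{v_1}]\big)\Big)\,\sigma .
\end{align*}
The upper sign gives $K=\R\times\R$, and the Casimirs of
Section~\ref{sec:list} are complete. The lower sign gives $K=\C$, with flux
$\Psi=\psi_1-i\psi_2$, and completeness fails near every state at which
$(\psi_1,\psi_2)$ has a cusp. The substitution
$(v_2,\psi_2)\to(iv_2,i\psi_2)$ exchanges the two brackets. A classification of
normal forms over $\C$, such as that of Ref.~\cite{TM00}, therefore does not
distinguish them.

\section{Conclusions}

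For cyclic extensions, a single algebraic property decides whether Casimirs can
describe generic orbits. When the active fluxes are real, the orbit is
determined by the advected fields up to relabeling, by integrals along flux
contours, and by the total vorticity. This covers Frobenius extensions of every
order, with any number of passive scalars appended. When an active flux is
complex, there are states that can be approached arbitrarily closely along an
orbit but never reached, and no countable list of Borel invariants is complete.
Five is the least number of fields for which this happens. By (E2) it also
happens for every larger number.

The question of labels has a uniform answer. For every extension with at least
two advected fields, a generic state determines the Lagrangian configuration.

We have not treated surfaces with boundary, or the behavior of complex
extensions at fluxes without cusps. Nor have we treated noncyclic extensions,
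which first occur with six fields. An example is
$A=\R[a_1,a_2]/(a_1,a_2)^3$, where every operator on $\mm$ that commutes with
the multiplications is a scalar on the three-dimensional socle. It would be
interesting to extend the dichotomy to such brackets, and to find a physical
model that realizes the exceptional one.

\end{document}
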